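\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\dot{\mathbb{B}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\andf}{\quad\hbox{and}\quad}

\begin{document}

\title[One Lyapunov functional for all frequencies]{One Lyapunov functional for all frequencies: a short proof of global existence for a partially dissipative system on the line}
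\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L60; 35Q35; 76N10}
\keywords{Partially dissipative systems, critical regularity, hybrid Besov spaces, Riemann invariants}

\begin{abstract}
Crin-Barat and Danchin proved global well-posedness for a damped $2\times2$ hyperbolic system on the line, for small data with low frequencies in $\B^{1/p}_{p,1}$, $2\leq p\leq4$, and high frequencies in $\B^{3/2}_{2,1}$. We give a short self-contained proof of their theorem. The separate parabolic and hyperbolic analyses are replaced by one Lyapunov functional, built on Riemann invariants, which works for every dyadic block and every Lebesgue exponent in $[2,\infty[$. At no extra cost, the frequency threshold becomes arbitrary and the high frequencies may be taken in $\B^{1+1/q}_{q,1}$, provided that $2\leq q\leq p\leq 2q$.
\end{abstract}

\maketitle

\section*{Introduction}

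A hyperbolic system of balance laws is called partially dissipative when its zero order term damps only some of the unknowns. The works of Kawashima \cite{Kawa} and of Shizuta and Kawashima \cite{SK} showed how the first order terms can pass this damping on to the other unknowns, so that small smooth perturbations of an equilibrium form no shock. Beauchard and Zuazua \cite{BZ} described the mechanism by explicit Lyapunov functionals, and Xu and Kawashima \cite{XK} lowered the regularity of the data to a critical Besov space. These existence results are all based on $L^2$.

\smallbreak
In \cite{CBD1}, Crin-Barat and Danchin found that the low frequencies may be measured in $L^p$. Their main theorem concerns the toy model
$$\left\{\begin{array}{l}\dt u+v\,\dx u+\dx v=0,\\[.5ex]
\dt v+v\,\dx v+\dx u+\lambda v=0,\end{array}\right.\qquad (t,x)\in\R^+\times\R,\leqno(TM_\lambda)$$
where $\lambda>0$. This is also the damped isothermal Euler system, $u$ being the logarithm of the density. Their proof treats two regimes by different methods. Below a sufficiently small frequency threshold, the system is recast as a heat equation weakly coupled with a damped equation. Above it, an $L^2$ functional with a cross term is used. The nonlinear terms are handled by paradifferential product and commutator estimates, some of them tailored to the hybrid norms. Existence rests on the local theory of symmetric hyperbolic systems, applied to truncated data, and uniqueness on a stability estimate in a second hybrid space.

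The result was extended to multi-dimensional systems in \cite{CBD3}; see also the survey \cite{D22} and the further developments in \cite{XZ,SXZ,ZSL}. As reported in \cite{ZSL}, Crin-Barat and Song \cite{CBS} reach all finite $p\geq2$ for the damped Euler system. These works cover many systems that we do not consider. To our knowledge, they all keep a parabolic argument for the low frequencies and an $L^2$ argument for the high ones.

\smallbreak
We show here that one argument is enough for $(TM_\lambda)$. Write the system as
$$\dt U+v\,\dx U+LU=0,\qquad U\triangleq(u,v),\qquad LU\triangleq(\dx v,\ \dx u+\lambda v).$$
If the convection is omitted, then $U$, $\dx U$ and $LU$ all solve the same system. Their second components, which are the damped ones, control $v$, $\dx v$ and $\dx u$ pointwise. We stack these three solutions and take the $L^r$ norm of the two resulting $\R^3$-valued Riemann invariants. On the $j$-th dyadic block, this quantity decays at the rate $\min(1,2^{2j})$, whatever $j\in\Z$ and $r\in[2,\infty[$. There is no cross term to adjust and no condition on the threshold.

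The rest of the proof needs one bilinear estimate, which follows from the inequalities of H\"older and Bernstein. It closes the a priori bound, and it also yields viscous approximate solutions directly in the final space, with no modification of the data. Uniqueness is read off the characteristics. We use no paraproduct calculus, no local existence theorem for hyperbolic systems, and no result of \cite{CBD1}.

\smallbreak
Several ingredients are borrowed. The functional framework, the way of localizing the convection and the damped mode $\lambda v+\dx u$ come from \cite{CBD1}, where the latter is traced to Hoff \cite{Hoff} and Haspot \cite{Haspot}. Riemann invariants have been used for damped gas dynamics since Nishida \cite{Nishida}, and differentiating a damped wave equation to gain dissipation is classical. Convex functions of scalar Riemann invariants were used by Haraux \cite{Haraux}, then in \cite{CMP,KMJC}, to study damped waves in $L^p$ on an interval. One-dimensional estimates outside $L^2$ were also obtained by Mascia and Nguyen \cite{MN} for linear systems, and by B\"arlin \cite{Barlin} through characteristics. Lemma \ref{l:poincare} is due to Danchin \cite{D01} and Planchon \cite{Planchon}. What we have not found elsewhere is the vector-valued functional of Proposition \ref{p:linear}.

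\medbreak
Section \ref{s:main} contains the statement of the theorem. The linear estimate is established in Section \ref{s:linear}, and the theorem in Section \ref{s:proof}. The Appendix gives the proofs of two elementary lemmas.

\section{Main result}\label{s:main}

We first fix the notation. Let $\chi:\R\to[0,1]$ be smooth, even, equal to $1$ on $[-3/4,3/4]$ and supported in $]-4/3,4/3[$. For $j\in\Z$, put
$$\dot S_j\triangleq\chi(2^{-j}D),\qquad \ddj\triangleq\dot S_{j+1}-\dot S_j\andf f_j\triangleq\ddj f.$$
The spectrum of $f_j$, that is, the support of its Fourier transform, lies in $2^j\Gamma$ with $\Gamma\triangleq\{3/4\leq|\xi|\leq8/3\}$. We denote by $|\cdot|$ the Euclidean norm and by $\|\cdot\|_r$ the norm of $L^r(\R)$, and we set $\|f\|_{1,r}\triangleq\|f\|_r+\|\dx f\|_r$.

The only tool that we take from Littlewood--Paley theory is Bernstein's lemma \cite[Lemma 2.1]{BCD}. If $f$ has spectrum in $\{|\xi|\leq3\cdot2^j\}$ and $1\leq r\leq s\leq\infty$, then
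$$\|\dx f\|_r\lesssim2^j\|f\|_r\andf\|f\|_s\lesssim2^{j(\frac1r-\frac1s)}\|f\|_r,$$
and $\|\dx f\|_r\simeq2^j\|f\|_r$ if the spectrum lies in $2^j\Gamma$.

Let $\cS'_h$ be the set of tempered distributions $f$ such that $\|\dot S_jf\|_\infty\to0$ as $j\to-\infty$. It contains $L^r$ for $1\leq r<\infty$. The space $\B^s_{r,1}$ consists of those $f\in\cS'_h$ for which $\|f\|_{\B^s_{r,1}}\triangleq\sum_j2^{js}\|f_j\|_r$ is finite. Given a threshold $J\in\Z$, we write, as in \cite{CBD1},
$$f^\ell\triangleq\sum_{j\leq J}f_j,\quad f^h\triangleq\sum_{j>J}f_j,\quad
\|f\|^\ell_{\B^s_{r,1}}\triangleq\sum_{j\leq J}2^{js}\|f_j\|_r,\quad
\|f\|^h_{\B^s_{r,1}}\triangleq\sum_{j\geq J}2^{js}\|f_j\|_r.$$
These two seminorms control $\|f^\ell\|_{\B^s_{r,1}}$ and $\|f^h\|_{\B^s_{r,1}}$, respectively. Time norms are taken over $\R^+$.

\begin{Thm}\label{t:main}
Fix $k\in\Z$ and real numbers $p,q$ with $2\leq q\leq p\leq2q$. There are positive constants $c_0$ and $C$, depending only on $(p,q,k)$, with the following property. Let $\lambda>0$, let $J\triangleq\lfloor\log_2\lambda\rfloor+k$, and let $U_0=(u_0,v_0)\in\cS'_h$ satisfy
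\begin{equation}\label{eq:data}
X_0\triangleq\|U_0\|^\ell_{\B^{1/p}_{p,1}}+\lambda^{-1}\|U_0\|^h_{\B^{1+1/q}_{q,1}}\leq c_0.
\end{equation}
Then $(TM_\lambda)$ has exactly one global solution $U=(u,v)$ with $U(0)=U_0$ in the class
\begin{equation}\label{eq:class}
\begin{gathered}
U^\ell\in\cC_b(\R^+;\B^{1/p}_{p,1}),\qquad u^\ell\in L^1(\B^{2+1/p}_{p,1}),\qquad v^\ell\in L^1(\B^{1+1/p}_{p,1}),\\
U^h\in\cC_b(\R^+;\B^{1+1/q}_{q,1})\cap L^1(\B^{1+1/q}_{q,1}),\\
\lambda v+\dx u\in L^1(\B^{1/p}_{p,1}),\qquad v\in L^2(\B^{1/p}_{p,1}).
\end{gathered}
\end{equation}
This solution satisfies
\begin{multline}\label{eq:main}
\|U\|^\ell_{L^\infty(\B^{1/p}_{p,1})}+\lambda^{-1}\|U\|^h_{L^\infty(\B^{1+1/q}_{q,1})}
+\lambda^{-1}\|u\|^\ell_{L^1(\B^{2+1/p}_{p,1})}+\|v\|^\ell_{L^1(\B^{1+1/p}_{p,1})}\\
+\|U\|^h_{L^1(\B^{1+1/q}_{q,1})}+\|\lambda v+\dx u\|_{L^1(\B^{1/p}_{p,1})}+\lambda^{1/2}\|v\|_{L^2(\B^{1/p}_{p,1})}\leq CX_0.
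\end{multline}
\end{Thm}

\begin{Rmq}
Theorem 1.1 of \cite{CBD1} is the case $q=2$, $2\leq p\leq4$, for one suitably chosen $k=k(p)$. The decay estimates and the other systems studied in that paper are not addressed here.
\end{Rmq}

\begin{Rmq}
The choice $q=p$ gives global solutions for small data in $\B^{1/p}_{p,1}\cap\B^{1+1/p}_{p,1}$, for any $p\in[2,\infty[$. This is a one-dimensional phenomenon: Brenner's obstruction to $L^p$ estimates \cite{Brenner} comes from matrices that do not commute, and on the line there is only one matrix.
\end{Rmq}

\section{The linearized toy model}\label{s:linear}

We begin with a normalization. If $U(t,x)=\widetilde U(2^Jt,2^Jx)$, then $U$ solves $(TM_\lambda)$ exactly when $\widetilde U$ solves $(TM_{\widetilde\lambda})$ with $\widetilde\lambda=2^{-J}\lambda$. The dilation shifts the dyadic blocks by $J$ and multiplies the norm of $L^\rho(\B^s_{r,1})$ by $2^{J(s-1/r-1/\rho)}$. Each term of \eqref{eq:data} and \eqref{eq:main} therefore has the same value for $(U,\lambda,J)$ as for $(\widetilde U,\widetilde\lambda,0)$. So we assume from now on that
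$$J=0\andf 2^{-k}\leq\lambda<2^{1-k}.$$
Implicit constants may depend on $k$ and on the Lebesgue exponents, but never on $j$, $T$ or $\e$. We set
$$\theta_j\triangleq\min(1,2^j)\andf z\triangleq\lambda v+\dx u,\quad\hbox{so that}\quad LU=(\dx v,z).$$

The next proposition is the core of the paper. The viscosity $\e$ plays no role in it, and is included for the construction of solutions.

\begin{Prop}\label{p:linear}
Let $2\leq r<\infty$, $j\in\Z$, $\e\geq0$ and $a\in\cC([0,T];W^{1,\infty})$. Suppose that $U=(u,v)\in\cC^1([0,T];L^r)$ has spectrum in $2^j\Gamma$ at all times, and that
$$\dt U+a\,\dx U-\e\dx^2U+LU=F.$$
Then, with $\Phi\triangleq\|F\|_{1,r}+\|\dx a\|_\infty\|U\|_{1,r}$, we have
$$\sup_{[0,T]}\|U\|_{1,r}+\int_0^T\|LU\|_r\lesssim\|U(0)\|_{1,r}+\int_0^T\Phi.$$
\end{Prop}

\begin{proof}
Put $\cP\triangleq\dt+a\,\dx-\e\dx^2$. For any vector-valued $\phi\in\cC^1([0,T];W^{2,r})$ and any constant $\sigma$, integration by parts gives
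\begin{equation}\label{eq:basic}
\frac1r\frac d{dt}\|\phi\|_r^r\leq\int_\R(\cP\phi+\sigma\dx\phi)\cdot|\phi|^{r-2}\phi+\frac1r\|\dx a\|_\infty\|\phi\|_r^r,
\end{equation}
the viscous term having the right sign because $|\cdot|^r$ is convex. By Bernstein's lemma, \eqref{eq:basic} applies to $U$ and to all its space derivatives.

\subsubsection*{Step 1. Stacking three solutions}
Applying $\dx$ and $L$ to the equation yields
$$(\cP+L)\dx U=\dx F-\dx a\,\dx U\andf(\cP+L)LU=LF-\dx a\,(\dx v,\dx u).$$
Collect the first components of $U$, $\dx U$, $LU$ in a vector $\bu$, and the second ones in a vector $\bv$:
$$\bu\triangleq(u,\dx u,\dx v),\qquad\bv\triangleq(v,\dx v,z).$$
We obtain
\begin{equation}\label{eq:stack}
\cP\bu+\dx\bv=\mathbf f,\qquad\cP\bv+\dx\bu+\lambda\bv=\mathbf g,\qquad\|\mathbf f\|_r+\|\mathbf g\|_r\lesssim\Phi.
\end{equation}
Moreover, since $\dx u=z-\lambda v$, we have pointwise
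\begin{equation}\label{eq:pointwise}
|\bv|\simeq|v|+|\dx v|+|\dx u|.
\end{equation}

\subsubsection*{Step 2. The Lyapunov functional}
The Riemann invariants $\rho_\pm\triangleq\bu\pm\bv$ satisfy
$$(\cP\pm\dx)\rho_\pm\pm\frac\lambda2(\rho_+-\rho_-)=\mathbf f\pm\mathbf g.$$
Define
$$\cL\triangleq\bigl(\|\rho_+\|_r^r+\|\rho_-\|_r^r\bigr)^{1/r}\simeq\|u\|_r+\|\bv\|_r\simeq\|U\|_{1,r}.$$
Adding the inequalities \eqref{eq:basic} for $\rho_+$ and $\rho_-$, we get
$$\frac1r\frac d{dt}\cL^r+\frac\lambda2\int_\R Q\leq C\Phi\cL^{r-1},\qquad
Q\triangleq(\rho_+-\rho_-)\cdot\bigl(|\rho_+|^{r-2}\rho_+-|\rho_-|^{r-2}\rho_-\bigr).$$
Now,
$$2Q=\bigl(|\rho_+|^{r-2}+|\rho_-|^{r-2}\bigr)|\rho_+-\rho_-|^2+\bigl(|\rho_+|^{r-2}-|\rho_-|^{r-2}\bigr)\bigl(|\rho_+|^2-|\rho_-|^2\bigr),$$
and the last term is nonnegative. Since $\rho_+-\rho_-=2\bv$ and $\max(|\rho_+|,|\rho_-|)\geq\max(|\bu|,|\bv|)$, it follows from \eqref{eq:pointwise} that
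$$Q\geq2|\bv|^2\max(|\bu|,|\bv|)^{r-2}\gtrsim|\bv|^r+|\dx u|^2|u|^{r-2}.$$
By Lemma \ref{l:poincare}, this implies
$$\int_\R Q\gtrsim\|\bv\|_r^r+2^{2j}\|u\|_r^r\gtrsim\theta_j^2\cL^r.$$
The function $\cL$ is Lipschitz, and its derivative vanishes almost everywhere on the set $\{\cL=0\}$. We may thus divide by $\cL^{r-1}$ and integrate, which gives
\begin{equation}\label{eq:lyap}
\sup_{[0,T]}\cL+\theta_j^2\int_0^T\cL\lesssim\cL(0)+\int_0^T\Phi.
\end{equation}

\subsubsection*{Step 3. The damped mode}
As $\|LU\|_r\lesssim\cL$, the proof is complete if $j\geq0$. If $j<0$, then $\|\dx^2U\|_r\lesssim\theta_j^2\cL$. The last component of the equation for $\bv$ in \eqref{eq:stack} reads
$$\cP z+\lambda z=\mathbf g_3-\dx^2v.$$
Applying \eqref{eq:basic} to $z$ and dividing as above, we find
$$\lambda\int_0^T\|z\|_r\lesssim\cL(0)+\int_0^T\bigl(\Phi+\theta_j^2\cL\bigr).$$
Finally, $\lambda\dx v=\dx z-\dx^2u$ gives $\|\dx v\|_r\lesssim\|z\|_r+\theta_j^2\cL$, and we conclude by \eqref{eq:lyap}.
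\end{proof}

\begin{Rmq}
It matters that $|\rho_\pm|$ is the Euclidean norm in $\R^3$. This is what puts the damping of $\dx u$ and the weight $|u|^{r-2}$ in the same term. Adding three scalar $L^r$ functionals would not produce that term when $r>2$.
\end{Rmq}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Reformulation}

Let $q_j\triangleq p$ if $j<0$ and $q_j\triangleq q$ if $j\geq0$. We denote by $\Y$ and $\X$ the subspaces of $\cS'_h$ defined by the norms
$$\|f\|_\Y\triangleq\sum_{j\in\Z}2^{j/q_j}\|f_j\|_{q_j}\andf
\|f\|_\X\triangleq\|f\|_\Y+\|\dx f\|_\Y=\sum_{j\in\Z}2^{j/q_j}\|f_j\|_{1,q_j}.$$
Bernstein's lemma gives
\begin{equation}\label{eq:embed}
\|f\|_\infty\lesssim\|f\|_{\B^{1/p}_{p,1}}\lesssim\|f\|_\Y\andf\|\dx f\|_r\lesssim\|f\|_\X\quad\hbox{for }\ p\leq r\leq\infty.
\end{equation}
For the second inequality, one sums $\|\dx f_j\|_r\lesssim2^{j/q_j}2^{-j/r}\|\dx f_j\|_{q_j}\lesssim2^{j/q_j}\|f_j\|_{1,q_j}$. Both spaces are complete, by \eqref{eq:embed} and Fatou's lemma. All the time integrals in \eqref{eq:main} will be controlled through $\|LU\|_\Y$, thanks to the following lemma.

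\begin{Lem}\label{l:L}
Any $U=(u,v)\in\X$ satisfies
\begin{gather}
\sum_{j\in\Z}2^{j/q_j}\theta_j^2\|U_j\|_{1,q_j}\lesssim\|LU\|_\Y,\label{eq:L1}\\
\|v\|_\Y^2+\|\dx U\|_\Y^2\lesssim\|U\|_\X\|LU\|_\Y.\label{eq:L2}
\end{gather}
\end{Lem}

\begin{proof}
Let $r=q_j$. We have $\|\dx U_j\|_r\simeq\theta_j\|U_j\|_{1,r}$. As $\dx u_j=z_j-\lambda v_j$ and $\|v_j\|_r\lesssim2^{-j}\|\dx v_j\|_r$, we also have $\theta_j\|\dx U_j\|_r\lesssim\|LU_j\|_r$. Hence $\theta_j^2\|U_j\|_{1,r}\lesssim\|LU_j\|_r$, which gives \eqref{eq:L1} and
$$\|\dx U_j\|_r^2\lesssim\|U_j\|_{1,r}\|LU_j\|_r.$$
The same bound is obvious for $\|z_j\|_r^2$, so it holds for $\|v_j\|_r^2$. Inequality \eqref{eq:L2} follows by the Cauchy--Schwarz inequality in $j$.
\end{proof}

By Bernstein's lemma, $\|U\|_\X\simeq\|U\|^\ell_{\B^{1/p}_{p,1}}+\|U\|^h_{\B^{1+1/q}_{q,1}}$, and in particular $\|U_0\|_\X\simeq X_0$. Inequalities \eqref{eq:embed} and \eqref{eq:L1} give
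$$\|u\|^\ell_{\B^{2+1/p}_{p,1}}+\|v\|^\ell_{\B^{1+1/p}_{p,1}}+\|U\|^h_{\B^{1+1/q}_{q,1}}+\|z\|_{\B^{1/p}_{p,1}}\lesssim\|LU\|_\Y,$$
while \eqref{eq:L2} gives $\|v\|_{\B^{1/p}_{p,1}}^2\lesssim\|U\|_\X\|LU\|_\Y$. To obtain \eqref{eq:class} and \eqref{eq:main}, it is therefore enough to construct a solution $U\in\cC_b(\R^+;\X)$ such that $\cA(\infty)\lesssim\|U_0\|_\X$, where
$$\cA(T)\triangleq\sum_{j\in\Z}2^{j/q_j}\sup_{0\leq t<T}\|U_j(t)\|_{1,q_j}+\int_0^T\|LU\|_\Y.$$

\subsection{The convection term}

For $w,f\in\X$, set
$$R_j(w,f)\triangleq\dot S_{j-2}w\,\dx f_j-\ddj(w\,\dx f).$$
Lemma \ref{l:remainder} states that
\begin{equation}\label{eq:R}
\sum_{j\in\Z}2^{j/q_j}\|R_j(w,f)\|_{1,q_j}\lesssim\|w\|_\X\|\dx f\|_\Y+\|\dx w\|_\Y\|f\|_\X.
\end{equation}
We draw two consequences. First, $\|\dot S_{j-2}w\|_\infty\lesssim\|w\|_\X$ and $w\,\dx f\in L^p\subset\cS'_h$, so that $w\,\dx f\in\Y$ and
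\begin{equation}\label{eq:product}
\|w\,\dx f\|_\Y\lesssim\|w\|_\X\|f\|_\X.
\end{equation}
Second, for $U=(u,v)\in\X$, we have $\|\dx v\|_\Y\leq\|LU\|_\Y$, and $\|v\|_\X\|\dx U\|_\Y\lesssim\|U\|_\X\|LU\|_\Y$ by \eqref{eq:L2}. Hence
\begin{equation}\label{eq:quadratic}
\sum_{j\in\Z}2^{j/q_j}\Bigl(\|R_j(v,U)\|_{1,q_j}+\|\dx\dot S_{j-2}v\|_\infty\|U_j\|_{1,q_j}\Bigr)\lesssim\|U\|_\X\|LU\|_\Y.
\end{equation}

\subsection{Existence}

\subsubsection*{First step. Viscous solutions}
For $0<\e\leq1$, we solve
\begin{equation}\label{eq:viscous}
\dt U-\e\dx^2U=-v\,\dx U-LU,\qquad U(0)=U_0.
\end{equation}
By \eqref{eq:product}, the right-hand side is Lipschitz from bounded subsets of $\X$ to $\Y$. Arguing block by block, we see that the heat semigroup is a strongly continuous contraction semigroup on $\X$ and on $\Y$, and that
$$\|e^{\tau\dx^2}f\|_\X\leq(1+\tau^{-1/2})\|f\|_\Y.$$
As $\tau^{-1/2}$ is integrable at $0$, the contraction principle applied to Duhamel's formula gives a solution in $\cC([0,T];\X)$, for some $T>0$ depending only on $\e$ and on a bound for $\|U_0\|_\X$. This solution can thus be continued as long as its norm in $\X$ stays bounded. By \eqref{eq:viscous} and Bernstein's lemma, each block $U_j$ belongs to $\cC^1([0,T];L^{q_j})$.

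\subsubsection*{Second step. Global a priori estimate}
The blocks satisfy
$$\dt U_j+\dot S_{j-2}v\,\dx U_j-\e\dx^2U_j+LU_j=R_j(v,U).$$
Apply Proposition \ref{p:linear} with $r=q_j$, multiply by $2^{j/q_j}$ and sum over $j\in\Z$. In view of \eqref{eq:quadratic}, there is a constant $K=K(p,q,k)\geq1$ such that, on any interval of existence $[0,T]$,
$$\cA(T)\leq K\|U_0\|_\X+K\int_0^T\|U\|_\X\|LU\|_\Y.$$
The integral is finite since $U\in\cC([0,T];\X)$. Choose $c_0$ so small that \eqref{eq:data} implies $\|U_0\|_\X\leq1/(8K^2)$. As long as $\|U\|_\X\leq1/(2K)$ on $[0,T]$, the last term may be absorbed, and we get
\begin{equation}\label{eq:bound}
\sup_{[0,T]}\|U\|_\X\leq\cA(T)\leq2K\|U_0\|_\X\leq\frac1{4K}\cdotp
\end{equation}
By continuity, \eqref{eq:bound} holds on the whole interval of existence. So the solution, which we now call $U^\e$, is global and satisfies \eqref{eq:bound} with $T=\infty$.

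\subsubsection*{Third step. Passing to the limit}
By \eqref{eq:embed}, $U^\e$ and $\dx U^\e$ are bounded on $\R^+\times\R$, uniformly in $\e$. Hence, for $j\geq0$, we have $\|U^\e-\dot S_jU^\e\|_\infty\lesssim2^{-j}$ and, by \eqref{eq:viscous}, $\|\dt\dot S_jU^\e\|_\infty\lesssim2^j$. The family $(U^\e)$ is thus equicontinuous on $\R^+\times\R$. By Ascoli's theorem, along a sequence $\e\to0$, it converges locally uniformly to some $U$, and $\dx U^\e\rightharpoonup\dx U$ weakly-$*$ in $L^\infty$. The limit solves $(TM_\lambda)$ with data $U_0$. By dominated convergence, the blocks of $U^\e$ and their space derivatives converge pointwise. Fatou's lemma then shows that $U$ satisfies $\cA(\infty)\leq2K\|U_0\|_\X$.

\subsubsection*{Last step. Continuity in time}
By \eqref{eq:embed}, $\dx U^\e$ is bounded in $L^\infty(L^p)$, so $\dx U$ belongs to that space. According to $(TM_\lambda)$, so do $\dt u$ and $\dt v+\lambda v$. Therefore $U(t)-(u_0,e^{-\lambda t}v_0)\in L^p$, which shows that $U(t)\in\cS'_h$. Thus $U(t)$ is bounded in $\X$, and $\dt U$ is bounded in $\Y$ by \eqref{eq:product}. Each block $U_j$ is then Lipschitz in time with values in $L^{q_j}$, hence in $W^{1,q_j}$. Since the series in $\cA(\infty)$ converges, we conclude that $U\in\cC_b(\R^+;\X)$.

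\subsection{Uniqueness}

If a solution $U$ belongs to the class \eqref{eq:class}, then Bernstein's lemma shows that $U$ and $\dx U$ are bounded and continuous on $\R^+\times\R$. By the equations, $U$ is of class $\cC^1$. Let $(u,v)$ and $(\bar u,\bar v)$ be two such solutions with the same data. The functions $\delta_\pm\triangleq(u-\bar u)\pm(v-\bar v)$ vanish at $t=0$ and satisfy
$$\dt\delta_\pm+(v\pm1)\dx\delta_\pm=-\frac12\bigl(\dx(\bar u\pm\bar v)\pm\lambda\bigr)(\delta_+-\delta_-).$$
Integrating along the flows of $v+1$ and $v-1$, we find that $m\triangleq\|\delta_+\|_\infty+\|\delta_-\|_\infty$ satisfies $m(t)\leq M\int_0^tm$ for some finite $M$. So $m\equiv0$ by Gronwall's lemma, and Theorem \ref{t:main} is proved.\qed

\appendix
\section{}

The first lemma is a special case of an inequality from \cite{D01,Planchon}. On the line, its proof is one integration by parts.

\begin{Lem}\label{l:poincare}
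Let $2\leq r<\infty$. If $u\in L^r$ is real-valued with spectrum in $2^j\Gamma$, then
$$2^{2j}\|u\|_r^r\lesssim I\triangleq\int_\R|\dx u|^2|u|^{r-2}.$$
\end{Lem}

\begin{proof}
Let $\psi$ be the primitive of $u$ with spectrum in $2^j\Gamma$. It is the convolution of $u$ with a Schwartz function, and $\|\psi\|_r\lesssim2^{-j}\|u\|_r$. By the Cauchy--Schwarz and H\"older inequalities,
$$\|u\|_r^r=-(r-1)\int_\R\psi\,\dx u\,|u|^{r-2}\lesssim I^{1/2}\,\|\psi\|_r\|u\|_r^{\frac r2-1}\lesssim2^{-j}I^{1/2}\|u\|_r^{\frac r2}.\qedhere$$
\end{proof}

The second lemma is our only nonlinear estimate, and the only place where the condition $p\leq2q$ is used. It plays the role of the commutator and product estimates in the appendix of \cite{CBD1}.

\begin{Lem}\label{l:remainder}
Inequality \eqref{eq:R} holds for all $w,f\in\X$.
\end{Lem}

\begin{proof}
Write $R_j=R_j(w,f)$ and $a=\dot S_{j-2}w$. The spectrum of $a$ lies in $\{|\xi|\leq2^j/3\}$, and that of $f-\sum_{|m-j|\leq2}f_m$ does not meet $\{2^j/3<|\xi|<6\cdot2^j\}$. Hence only the blocks $f_m$ with $|m-j|\leq2$ contribute to $\ddj(a\,\dx f)$ and to $\dx f_j$, and we have
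$$R_j=\sum_{|m-j|\leq2}[a,\ddj]\dx f_m-\sum_{m\geq j-2}\ddj(w_m\,\dx f).$$
If $h$ denotes the kernel of $\dot\Delta_0$, then
$$[a,\ddj]g(x)=\int_\R2^jh(2^jy)\bigl(a(x)-a(x-y)\bigr)g(x-y)\,dy,$$
and $\|a-a(\cdot-y)\|_r\lesssim|y|\,\|\dx w\|_r$ for all $r$. So, for any exponents such that $1/s=1/r_m+1/s_m$, the inequalities of Minkowski, H\"older and Bernstein give
\begin{equation}\label{eq:raw}
\|R_j\|_s\lesssim\sum_{m\geq j-2}\Bigl(\|\dx w\|_{r_m}\|f_m\|_{s_m}+\|\dx f\|_{r_m}\|w_m\|_{s_m}\Bigr).
\end{equation}
Note also that $R_j$ has spectrum in $\{|\xi|\leq3\cdot2^j\}$, whence $\|R_j\|_{1,s}\lesssim(1+2^j)\|R_j\|_s$.

For $j<0$, take $s=s_m=p$ and $r_m=\infty$ in \eqref{eq:raw}. Since $\sum_{j\leq m+2}2^{j/p}\lesssim2^{m/p}$, we get
$$\sum_{j<0}2^{j/p}\|R_j\|_{1,p}\lesssim\|\dx w\|_\infty\|f\|_{\B^{1/p}_{p,1}}+\|\dx f\|_\infty\|w\|_{\B^{1/p}_{p,1}},$$
which is bounded by the right-hand side of \eqref{eq:R}, owing to \eqref{eq:embed}.

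For $j\geq0$, take $s=q$ and $s_m=q_m$. Then $1/r_m$ equals $0$ or $1/q-1/p$. As $q\leq p\leq2q$, we have $r_m\in[p,\infty]$ in both cases, so \eqref{eq:embed} applies. Summing in the same way, we obtain
$$\sum_{j\geq0}2^{j/q}\|R_j\|_{1,q}\lesssim\sum_{m\geq-2}2^{m(1+1/q)}\Bigl(\|w\|_\X\|f_m\|_{q_m}+\|f\|_\X\|w_m\|_{q_m}\Bigr).$$
Since $2^{m/q}\leq2^{m/q_m}$ for all $m$, Bernstein's lemma bounds this sum by a multiple of $\|w\|_\X\|\dx f\|_\Y+\|f\|_\X\|\dx w\|_\Y$.
\end{proof}

\end{document}
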